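\documentclass[aps,prd,amsfonts,amsmath,preprint,eqsecnum,nofootinbib]{revtex4}

\begin{document}

\title{Limits on Small Diquarks from Nucleon Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine what elastic form factors imply about small diquarks for an arbitrary light-front wave function of three structureless quarks. We obtain necessary and sufficient conditions for given form factors to come from a pointlike diquark with isovector probability $P_V$. A pointlike diquark can reproduce both nucleon magnetic moments and all four radii exactly, so the radii cannot exclude it. The full form factors do exclude it: they require both $P_V\ge0.61$ and $P_V\le0.47$, a conflict of about three times the estimated uncertainty. If the state may also contain gluons, a pointlike diquark must have $0.51\lesssim P_V\lesssim0.57$. We also prove a lower bound on the size of a mainly scalar diquark, which gives an rms transverse separation of at least $0.2$~fm at $P_V=0.16$.
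\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How small can a diquark be? Models of the nucleon have used the word for objects ranging from elementary bosons to loosely correlated quark pairs~\cite{reviews}. Carlson, Carone, Kwee and Lebed~\cite{CCKL} put the question to the charge and magnetic radii. Using two families of antisymmetrized nonrelativistic wave functions, they found acceptable fits over a broad range of diquark sizes, as long as the diquark was mostly scalar. They suggested that better radii might decide the matter, and they proposed a relativistic treatment of the full form factors as the next step.

Much has been learned since. The form factors have been separated by flavor~\cite{Cates} and described with light-front quark-diquark wave functions~\cite{CM}. Covariant Faddeev calculations use extended diquarks~\cite{Bloch,Cheng} and find a scalar fraction near $60\%$~\cite{Segovia}. The most recent comparison of three-body and quark-diquark amplitudes attributes the large $d$-quark Pauli form factor to the axial-vector channel~\cite{Xu}. Lattice QCD gives a correlation length of about $0.6$~fm for a scalar diquark near a static quark~\cite{Francis}. The form factor studies all rest on a particular wave function or interaction, however. They leave open whether some other wave function could fit the data with a very small diquark.

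Here we treat all wave functions at once. As in Ref.~\cite{CCKL}, the nucleon consists of three structureless quarks and isospin is exact. Our treatment is relativistic, allows any orbital angular momentum, and assumes no functional form. The tools are the transverse quark densities~\cite{Burkardt,densities} and their positivity~\cite{positivity}, which Burkardt and Schnell used to bound quark orbital angular momentum~\cite{BS}. We combine them with isospin arguments of the kind that Nachtmann and Close applied to structure functions~\cite{NC}. What is new, to our knowledge, is an exact criterion for a pointlike diquark, its failure for the measured form factors, and a lower bound on the diquark size that is independent of the wave function. Section~\ref{formal} sets up the densities, Sec.~\ref{results} derives the bounds and compares them with data, and Sec.~\ref{concl} gives our conclusions.

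\section{Formalism}\label{formal}

A three-quark light-front wave function depends on momentum fractions $x_i>0$ and transverse positions ${\bf b}_i$, with
\begin{equation}
\sum_i x_i=1\ ,\qquad \sum_i x_i{\bf b}_i=0\ . \label{cm}
\end{equation}
We require it to be normalized, antisymmetric and of isospin $1/2$, and to transform correctly under rotations and reflections of the transverse plane. No dynamics is imposed. Some results will also hold when any number of gluons is present, in which case Eq.~(\ref{cm}) no longer restricts the quarks.

We regard the proton wave function $\Psi$ as a linear map from the two-dimensional proton spin space to the space of parton states. For a quark operator ${\cal O}$ and a $2\times2$ proton spin matrix $m$, we write $\langle{\cal O}m\rangle=\frac12{\rm Tr}\,(\Psi^\dagger{\cal O}\Psi m)$. This is an ordinary expectation value in the Hilbert space of such maps, with $m$ acting from the right.

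Let ${\bf n}({\bf b})=-{\bf n}(-{\bf b})$ be the transverse unit vector perpendicular to ${\bf b}$, and define the proton spin projectors
\begin{equation}
E_\pm({\bf b})=\tfrac12\,[\,1\pm\boldsymbol{\sigma}\cdot{\bf n}({\bf b})\,]\ .
\end{equation}
Let $q_i=u_i,d_i$ project onto the flavor of quark $i$. With a suitable orientation of ${\bf n}$, the standard relation between densities and form factors~\cite{Burkardt,densities} reads
\begin{equation}
\nu_q^\pm(b)\equiv\Big\langle\sum_i q_i\,\delta^2({\bf b}-{\bf b}_i)\,E_\pm({\bf b})\Big\rangle
=\int_0^\infty\frac{Q\,dQ}{4\pi}\left[J_0(Qb)F_1^q\pm\frac{Q}{2M}J_1(Qb)F_2^q\right]. \label{nu}
\end{equation}
Here $M$ is the nucleon mass, $F^u=2F^p+F^n$ and $F^d=F^p+2F^n$. The functions $2\nu_q^\pm$ are the quark densities on the two sides of a transversely polarized proton, along the line perpendicular to its spin. We take them to be integrable, and $\int$ without a measure will mean $\int d^2b$. Integrating Eq.~(\ref{nu}) gives
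\begin{equation}
\int\nu_u^\pm=1\pm\frac{a_u}{2}\ ,\qquad \int\nu_d^\pm=\frac{1\pm a_d}{2}\ ,\qquad
a_q\equiv\frac1{2M}\int_0^\infty dQ\,F_2^q(Q^2)\ . \label{aq}
\end{equation}

In each configuration we call the closest pair in the transverse plane the diquark, label it $\{12\}$, and set $\delta=|{\bf b}_1-{\bf b}_2|$. This relabeling respects Fermi statistics, since every observable is symmetric in the quarks. The flavor space is spanned by
\begin{equation}
|S\rangle=\tfrac1{\sqrt2}(ud-du)u\ ,\qquad |V\rangle=\tfrac1{\sqrt6}[\,2uud-(ud+du)u\,]\ .
\end{equation}
The corresponding components $\Psi_S$ and $\Psi_V$ have probabilities $P_S$ and $P_V=1-P_S$. We call them scalar and vector, but nothing is assumed about the spin of the pair. For the states of Ref.~\cite{CCKL}, $P_V$ tends to their $\sin^2\theta$ as the diquark shrinks to a point. In this basis $u_i=1-d_i$, with
\begin{equation}
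d_{1,2}=\begin{pmatrix}\frac12&\pm\frac1{2\sqrt3}\\[2pt] \pm\frac1{2\sqrt3}&\frac16\end{pmatrix},\qquad
d_3=\begin{pmatrix}0&0\\ 0&\frac23\end{pmatrix}. \label{dmat}
\end{equation}

The most useful observable is the excess of $d$ over $u$ quarks on the minus side. For a weight $0\le g(b)\le1$, put $T_i=g(b_i)E_-({\bf b}_i)$. Equation~(\ref{dmat}) then gives
\begin{equation}
N[g]\equiv\int g\,(\nu_d^--\nu_u^-)=\left\langle
\begin{pmatrix}-T_3&\frac1{\sqrt3}(T_1-T_2)\\[2pt] \frac1{\sqrt3}(T_1-T_2)&\ \frac13T_3-\frac23(T_1+T_2)\end{pmatrix}\right\rangle . \label{master}
\end{equation}
We need two weights. The step $g=\theta(b-b_0)$, with $b_0=2/M=0.42$~fm, defines $N_0$. The function $g=\min(1,b^2/\ell^2)$, with $\ell=4/M=0.84$~fm, defines $N_\ell$. In terms of $y=Q/2M$, integration of Eq.~(\ref{nu}) over ${\bf b}$ yields
\begin{align}
2N_0+1&=\int_0^\infty dy\,h_0\ , & h_0&=[1-w(4y)]\,F_2^{u-d}+4J_1(4y)\,F_1^{u-d}\ ,\nonumber\\
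2N_\ell+1&=\int_0^\infty dy\,h_\ell\ , & h_\ell&=[1-W(8y)]\,F_2^{u-d}+\frac{2J_2(8y)}{y}\,F_1^{u-d}\ , \label{kernels}
\end{align}
where $F^{u-d}=F^u-F^d$ and
\begin{equation}
w(x)=\int_0^x\!J_0(z)\,dz-xJ_0(x)\ ,\qquad
W(x)=\int_0^x\!J_0(z)\,dz-3J_1(x)+\frac{3w(x)}{x^2}\ .
\end{equation}

\section{Bounds and Results}\label{results}

\subsection{Pointlike Diquarks}\label{point}

We say that given form factors \emph{admit a pointlike diquark} with vector probability $P_V$ if there is a sequence of wave functions along which $\delta\to0$ in probability, the vector probability tends to $P_V$, and the form factors tend to the given ones at every $Q$. Writing $(f)_+=\max(f,0)$, define
\begin{equation}
A_\pm=\int(\nu_d^\pm-\nu_u^\pm)_+\ ,\qquad B_\pm=\int(\nu_u^\pm-5\nu_d^\pm)_+\ .
\end{equation}
Our main result is the following criterion.

\emph{Form factors admit a pointlike diquark in a three-quark state if and only if, for both signs, $0\le\nu_d^\pm\le2\nu_u^\pm$ and}
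\begin{equation}
P_V\ \ge\ 6A_\pm\pm\tfrac34a_u\ ,\qquad P_S\ \ge\ 2B_\pm\pm\tfrac14(a_u+4a_d)\ . \label{crit}
\end{equation}
\emph{If gluons are allowed, it remains necessary that}
\begin{equation}
P_V\ \ge\ 3(A_++A_-)\ ,\qquad P_S\ \ge\ B_++B_-\ . \label{critg}
\end{equation}

We first prove necessity. For each member of the sequence, sum over all variables except the three ${\bf b}_i$, the flavor channel and the proton spin. This leaves a positive $4\times4$ matrix-valued measure of unit trace. By L\'evy's continuity theorem, convergence of the form factors implies weak convergence of the one-body densities. No probability escapes to infinity, so a subsequence of the measures has a weak limit. This limit has vector probability $P_V$ and the given densities.

The limit is supported on ${\bf b}_1={\bf b}_2\equiv{\bf b}_D$, where the off-diagonal elements of $d_1$ and $d_2$ cancel. Let $s_D^\pm$ and $v_D^\pm$ be the densities of scalar and vector diquarks, weighted by $E_\pm$ as in Eq.~(\ref{nu}). Let $s_q^\pm$ and $v_q^\pm$ be those of the accompanying third quark. All are nonnegative, and for each sign Eq.~(\ref{dmat}) gives
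\begin{equation}
\nu_u=s_D+s_q+\tfrac53v_D+\tfrac13v_q\ ,\qquad \nu_d=s_D+\tfrac13v_D+\tfrac23v_q\ . \label{dec}
\end{equation}
It follows that $0\le\nu_d\le2\nu_u$, and that
\begin{equation}
\nu_d-\nu_u=\tfrac13v_q-s_q-\tfrac43v_D\le\tfrac13v_q\ ,\qquad \nu_u-5\nu_d=s_q-4s_D-3v_q\le s_q\ .
\end{equation}
Therefore
\begin{equation}
\int v_q^\pm\ge3A_\pm\ ,\qquad \int s_q^\pm\ge B_\pm\ . \label{side}
\end{equation}
Summing over the two signs proves Eq.~(\ref{critg}).

Without gluons, Eq.~(\ref{cm}) places the origin in the convex hull of the ${\bf b}_i$. This is a closed condition and survives the limit. The densities put no probability at the origin itself, so ${\bf b}_3$ and ${\bf b}_D$ point in opposite directions and $E_\pm({\bf b}_D)=E_\mp({\bf b}_3)$. Hence
\begin{equation}
\int s_D^\pm=\int s_q^\mp\equiv S_\pm\ ,\qquad \int v_D^\pm=\int v_q^\mp\equiv V_\pm\ . \label{match}
\end{equation}
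Integrating Eq.~(\ref{dec}) and using Eq.~(\ref{aq}), we find $a_u=\frac43(V_+-V_-)$ and $a_d=S_+-S_--\frac13(V_+-V_-)$. Equivalently,
\begin{equation}
V_\pm=\tfrac12P_V\pm\tfrac38a_u\ ,\qquad S_\pm=\tfrac12P_S\pm\tfrac18(a_u+4a_d)\ . \label{masses}
\end{equation}
With these values, Eq.~(\ref{side}) is exactly Eq.~(\ref{crit}).

To prove sufficiency, define $S_\pm$ and $V_\pm$ by Eq.~(\ref{masses}). They are nonnegative by Eq.~(\ref{crit}). We first solve Eqs.~(\ref{dec}) and (\ref{match}) for one sign at a time. A nonnegative solution of Eq.~(\ref{dec}) is $s_q^0=(\nu_u-5\nu_d)_+$, $v_q^0=3(\nu_d-\nu_u)_+$ and
\begin{equation}
(s_D^0,v_D^0)=\begin{cases}(0,\ 3\nu_d)\ ,&5\nu_d\le\nu_u\ ,\\
\frac14(5\nu_d-\nu_u,\ 3\nu_u-3\nu_d)\ ,&\nu_d\le\nu_u\le5\nu_d\ ,\\
(2\nu_u-\nu_d,\ 0)\ ,&\nu_u\le\nu_d\ .\end{cases}
\end{equation}
For any functions $\alpha(b)$ and $\beta(b)$, another solution is
\begin{equation}
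v_q=v_q^0+\alpha\ ,\quad s_q=s_q^0+\beta\ ,\quad s_D=s_D^0+\tfrac14(\beta-3\alpha)\ ,\quad v_D=v_D^0+\tfrac14(\alpha-3\beta)\ .
\end{equation}
All four densities remain nonnegative for each of the choices
\begin{equation}
(\alpha,\beta)=(0,0)\ ,\quad(\tfrac43s_D^0,0)\ ,\quad(0,\tfrac43v_D^0)\ ,\quad\tfrac12(3s_D^0+v_D^0,\ s_D^0+3v_D^0)\ .
\end{equation}
The integrals of these choices are the four corners of the region in the $(\int\alpha,\int\beta)$ plane where $\int\alpha$, $\int\beta$, $\int s_D$ and $\int v_D$ are all nonnegative. Convex combinations therefore reach every point of this region.

We need the point $\int\alpha=V_\mp-3A_\pm$, $\int\beta=S_\mp-B_\pm$. Both coordinates are nonnegative by Eq.~(\ref{crit}). At this point $\int s_D=S_\pm$ and $\int v_D=V_\pm$, because Eq.~(\ref{masses}) solves the integrated form of Eq.~(\ref{dec}). The point thus lies in the region, and the required densities exist.

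It remains to build a wave function. Write ${\bf b}_D=x{\bf r}$ and ${\bf b}_3=-(1-x){\bf r}$ with $x=x_3$, which solves Eq.~(\ref{cm}). The pairs $(b_D,b_3)$ and $(x,r)$ determine each other. Give the two radii the joint distribution
\begin{equation}
s_D^\pm(b_D)\,s_q^\mp(b_3)\,(2\pi)^2\,b_D\,b_3\,db_D\,db_3/S_\pm\ ,
\end{equation}
and take the direction of ${\bf r}$ to be uniform. Call the resulting density $p_S^\pm$ with respect to $dx\,d^2r$, setting it to zero if $S_\pm=0$. Define $p_V^\pm$ in the same way. The matrices
\begin{equation}
\psi_S=\sum_\pm\sqrt{2p_S^\pm}\;E_\pm({\bf r})\ ,\qquad \psi_V=\sigma_z\sum_\pm\sqrt{2p_V^\pm}\;E_\pm({\bf r}) \label{wf}
\end{equation}
map the proton helicity to that of the third quark, and satisfy $\frac12{\rm Tr}\,(\psi^\dagger\psi E_\pm)=p^\pm$.

Multiply $\psi_S$ by $|S\rangle$ and the pair's helicity singlet, and $\psi_V$ by $|V\rangle$ and its helicity-zero triplet. Attach a normalized, exchange-symmetric, rotationally invariant internal wave function supported on $\delta<\epsilon$, together with the color singlet. Finally, add the two cyclic permutations and normalize. The result has all the required symmetries. The three terms overlap only where all quarks lie within $2\epsilon$ of one another, and the probability of this vanishes with $\epsilon$. The densities therefore converge to Eq.~(\ref{dec}), which completes the proof.

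\subsection{Charge and Magnetic Radii}

The magnetic moments and the four radii fix three numbers for each nucleon, and hence for each flavor:
\begin{equation}
m_1=\frac{F_2(0)}{M}\ ,\qquad m_2=-4F_1'(0)\ ,\qquad m_3=-\frac{8F_2'(0)}{M}\ ,
\end{equation}
where the prime denotes $d/dQ^2$. By Eq.~(\ref{nu}), $m_k^q=\int b^k[\nu_q^++(-1)^k\nu_q^-]$.

Choose two probability densities $\mu_\pm(b)$ and set $s_q^+=v_D^+=\frac12\mu_+$ and $s_D^-=v_q^-=\frac12\mu_-$, with the other densities zero. Equation~(\ref{match}) holds, so Eq.~(\ref{wf}) gives a pointlike diquark with $P_V=1/2$. According to Eq.~(\ref{dec}), this state has the measured $m_k$ if the moments of $\mu_\pm$ are
\begin{equation}
\langle b^k\rangle_+=m_k^p-\tfrac12m_k^n\ ,\qquad \langle b^k\rangle_-=(-1)^k\left(m_k^p+\tfrac52m_k^n\right)\ .
\end{equation}
We use the values $r_{Ep}=0.841$~fm, $r_{Mp}=0.851$~fm, $r_{En}^2=-0.1155$~fm$^2$ and $r_{Mn}=0.864$~fm~\cite{PDG}. In powers of fm, the three moments are then $(0.578,\,0.389,\,0.60)$ for $\mu_+$ and $(0.628,\,0.411,\,0.61)$ for $\mu_-$.

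Three positive numbers are the first moments of a probability density on $b>0$ whenever $\langle b\rangle^2<\langle b^2\rangle$ and $\langle b^2\rangle^2<\langle b\rangle\langle b^3\rangle$~\cite{KS}. All four inequalities hold. The tightest is $0.395<0.411$, where the experimental error is $0.003$. They also hold for the older radii used in Ref.~\cite{CCKL}.

\emph{A pointlike diquark thus reproduces both magnetic moments and all four radii exactly.} Once the wave function is left free, shrinking the errors around the present values cannot exclude it.

\subsection{Form Factors}

The full form factors are more restrictive. We use only the elementary estimates $A_-\ge N_0$, $A_+\ge0$, $B_-\ge0$ and $B_+\ge\int(\nu_u^+-5\nu_d^+)=\frac12(a_u-5a_d-3)$. For three quarks, the lower signs in Eq.~(\ref{crit}) give
\begin{equation}
6N_0-\tfrac34a_u\ \le\ P_V\ \le\ 1+a_d+\tfrac14a_u\ . \label{win3}
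\end{equation}
A pointlike diquark of any scalar-vector mixture therefore requires
\begin{equation}
\Phi\equiv6N_0-a_u-a_d\ \le\ 1\ . \label{Phi}
\end{equation}
When gluons are allowed, Eq.~(\ref{critg}) gives instead
\begin{equation}
3N_0\ \le\ P_V\ \le\ \tfrac12(5+5a_d-a_u)\ . \label{wing}
\end{equation}
Equation~(\ref{Phi}) is specific to diquarks. For three quarks outside $b_0$ in directions $120^\circ$ apart, the operator whose expectation value is $\Phi$ becomes $-3+3\sum_i(u_i-d_i)\,\boldsymbol{\sigma}\cdot{\bf n}({\bf b}_i)$. Its largest eigenvalue is $3$.

We have evaluated Eqs.~(\ref{aq}) and (\ref{kernels}) for three published fits, neglecting strangeness:
\begin{itemize}
\item the power-law fit of Diehl and Kroll (Table~5 of Ref.~\cite{DK});
\item fit II of Alberico \emph{et al.}~\cite{ABGG}, with their $G_{Mn}$ and Galster-type $G_{En}$;
\item the older fit of Kelly~\cite{Kelly}.
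\end{itemize}
The integrals were done by hand with Simpson's rule, using steps of $0.1$ for $y\le1$ and $0.25$ for $1\le y\le2$. Table~\ref{inputs} lists the integrands for the first fit, and Table~\ref{out} gives the results. We estimate that the quadrature error and the omitted tail change $a_q$, $N_0$ and $N_\ell$ by less than $0.002$. As a check, integrating Kelly's rational functions in closed form gives $a_u=0.530$ and $a_d=-0.682$.

\begin{table}[ht]
\caption{Integrands for the fit of Ref.~\cite{DK}, with $M=0.939$~GeV.\label{inputs}}
\begin{tabular}{lrrrrr}
\hline\hline
$y$&\quad$F_1^{u-d}$&\qquad$F_2^u$&\qquad$F_2^d$&\qquad$h_0$&\qquad$h_\ell$\\ \hline
0&1.0000&1.6730&$-2.0330$&3.706&3.706\\
0.1&0.9055&1.4996&$-1.8105$&3.985&4.574\\
0.2&0.7180&1.1154&$-1.3507$&3.325&3.725\\
0.3&0.5439&0.7382&$-0.9126$&2.309&2.103\\
0.4&0.4073&0.4634&$-0.5840$&1.388&0.739\\
0.5&0.3038&0.2873&$-0.3633$&0.715&$-0.021$\\
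0.6&0.2259&0.1796&$-0.2235$&0.283&$-0.276$\\
0.7&0.1677&0.1142&$-0.1378$&0.035&$-0.252$\\
0.8&0.1246&0.0740&$-0.0857$&$-0.086$&$-0.137$\\
0.9&0.0929&0.0489&$-0.0541$&$-0.129$&$-0.036$\\
1&0.0696&0.0329&$-0.0347$&$-0.127$&0.018\\
1.25&0.0350&0.0130&$-0.0124$&$-0.061$&0.013\\
1.5&0.0186&0.0055&$-0.0050$&$-0.008$&$-0.007$\\
1.75&0.0105&0.0025&$-0.0022$&0.010&0.000\\
2&0.0063&0.0012&$-0.0011$&0.008&0.001\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Form factor integrals, and the resulting limits on $P_V$ for a pointlike diquark. For three quarks the lower limit exceeds the upper one.\label{out}}
\begin{tabular}{lccccccccc}
\hline\hline
&&&&&&\multicolumn{2}{c}{Three quarks}&\multicolumn{2}{c}{With gluons}\\
Fit&$a_u$&$a_d$&$N_0$&$N_\ell$&$\Phi$&lower&upper&lower&upper\\ \hline
Diehl--Kroll&0.546&$-0.664$&0.170&0.124&1.14&0.61&0.47&0.51&0.57\\
Alberico \emph{et al.}&0.535&$-0.674$&0.173&0.127&1.18&0.64&0.46&0.52&0.55\\
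Kelly&0.530&$-0.682$&0.176&0.129&1.21&0.66&0.45&0.53&0.53\\
\hline\hline
\end{tabular}
\end{table}

All three fits violate Eq.~(\ref{Phi}). To judge the significance, note that $\Phi+3$ is linear in the Sachs form factors. It receives about $3.3$ from $G_{Mn}$, $1.4$ from $G_{Ep}$, $-0.5$ from $G_{Mp}$, and less than $0.1$ in magnitude from $G_{En}$. Assigning errors of $1.5\%$ to $G_{Mn}$ and $1\%$ to each proton form factor, fully correlated in $Q$, gives $\Delta\Phi\simeq0.05$. The violation is roughly three to four times this estimate, which is not a full covariance analysis. The less well measured region $Q^2>3.5$~GeV$^2$ contributes about $-0.09$ to $\Phi$, and would have to contribute more than twice as much to remove the violation.

With gluons, a narrow window survives. The same assignment of errors gives $\pm0.02$ for its lower end and $\pm0.04$ for its upper end. A pointlike diquark must then be vector about half of the time or more, and scalar dominance is ruled out. This conclusion persists if the quarks share a Dirac form factor that is the transform of a nonnegative density. Such smearing only replaces each $T_i$ in Eq.~(\ref{master}) by an average that again lies between $0$ and $1$.

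\subsection{Extended Diquarks}

The diagonal elements in Eq.~(\ref{master}) contribute at most $P_V/3$ at any diquark size. Any excess must come from the scalar-vector transition term, which vanishes with $\delta$. This leads to a bound on the rms separation $\delta_S$ of the scalar pair, defined by $P_S\delta_S^2=\|\delta\,\Psi_S\|^2$.

\emph{Let $g=\gamma^2$, where $0\le\gamma(b)\le1$, $\gamma(0)=0$ and $|\gamma'|\le1/\ell$ for some length $\ell$. Then every state, with or without gluons, obeys}
\begin{equation}
N[g]\ \le\ \left(\frac13+\frac1{12\lambda}\right)P_V+\lambda\,\frac{P_S\delta_S^2}{\ell^2}\qquad\text{for all }\lambda\ge1\ . \label{size}
\end{equation}

To prove this, fix a configuration and abbreviate $\gamma_i=\gamma(b_i)$ and $E_i=E_-({\bf b}_i)$. Let $\phi$ be the angle between ${\bf b}_1$ and ${\bf b}_2$. Then $\|E_1-E_2\|=\sin(\phi/2)$, and
\begin{equation}
\delta^2=\delta_r^2+\delta_t^2\ ,\qquad \delta_r=|b_1-b_2|\ ,\qquad \delta_t=2\sqrt{b_1b_2}\,\sin(\phi/2)\ .
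\end{equation}
Split the transition operator as
\begin{equation}
T_1-T_2=(\gamma_1-\gamma_2)(\gamma_1E_1+\gamma_2E_2)+\gamma_1\gamma_2(E_1-E_2)\ . \label{split}
\end{equation}

We combine the first term with the negative diagonal term $-\frac23(T_1+T_2)$ of Eq.~(\ref{master}). With $z_i=\gamma_i|E_i\Psi_V|$, completing the square bounds their joint contribution by
\begin{equation}
\sum_{i=1,2}\left[\frac2{\sqrt3}\,|\gamma_1-\gamma_2|\,|\Psi_S|\,z_i-\frac23z_i^2\right]\le(\gamma_1-\gamma_2)^2|\Psi_S|^2\le\frac{\delta_r^2}{\ell^2}|\Psi_S|^2\ .
\end{equation}
Since $\gamma_i^2\le\gamma_i\le b_i/\ell$, the second term of Eq.~(\ref{split}) has norm at most $\delta_t/2\ell$. Its contribution is therefore at most
\begin{equation}
\frac{\delta_t}{\sqrt3\,\ell}\,|\Psi_S|\,|\Psi_V|\le\lambda\frac{\delta_t^2}{\ell^2}|\Psi_S|^2+\frac{|\Psi_V|^2}{12\lambda}\ .
\end{equation}
The two terms containing $T_3$ contribute at most $\frac13|\Psi_V|^2$. Adding these three estimates, using $\lambda\ge1$, and integrating over configurations proves Eq.~(\ref{size}).

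Optimizing over $\lambda$ gives, with $N=N[g]$,
\begin{equation}
\delta_S^2\ \ge\ \frac{\ell^2}{1-P_V}\times\begin{cases}N-\frac5{12}P_V\ ,&P_V\le2N\ ,\\[2pt]
3\left(N-\frac13P_V\right)^2/P_V\ ,&2N\le P_V\le3N\ .\end{cases} \label{size2}
\end{equation}
Letting $\gamma$ approach the step at $b_0$ shows that there is a nonzero minimum size for every $P_V<3N_0\simeq0.51$. For numerical values we take $\gamma=\min(1,b/\ell)$ with $\ell=0.84$~fm, and round $N_\ell$ down to $0.12$. The results appear in Table~\ref{sizes}.

\begin{table}[ht]
\caption{Lower bound on the rms transverse separation of the scalar pair.\label{sizes}}
\begin{tabular}{lcccc}
\hline\hline
$P_V$&\quad0.10&\quad0.16&\quad0.25&\quad0.30\\ \hline
$\delta_S$ (fm)&\quad0.24&\quad0.21&\quad0.12&\quad0.06\\
\hline\hline
\end{tabular}
\end{table}

The entry $P_V=0.16$ corresponds to $\sin^2\theta$ at the best dipole fit of Ref.~\cite{CCKL}, although the two measures of mixing coincide only for small diquarks. The bounds lie below the size found in that fit and below the lattice correlation length~\cite{Francis}, so they conflict with neither. We do not claim that they are optimal, and we have no useful numerical bound on the size when $P_V$ is near $1/2$.

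\section{Conclusions}\label{concl}

We have found exactly which elastic form factors a three-quark nucleon with a pointlike diquark can have. This answers two questions left open by Ref.~\cite{CCKL}, relativistically and for every wave function. The radii cannot exclude a pointlike diquark, since an explicit one reproduces all of them. The full form factors do exclude it, for every scalar-vector mixture, at about three times the estimated uncertainty. Even with any number of gluons, a pointlike diquark cannot be mainly scalar, and a mainly scalar diquark must be at least as large as Eq.~(\ref{size2}) requires.

These are statements about quark models rather than full QCD. They assume that the quarks have no anomalous magnetic moments and that there are no additional quark-antiquark pairs. A Fock component with $k$ extra light pairs can contribute up to $k+1$ times its probability to $N_0$, so a pion cloud may evade the bounds. The dressed quarks and extended diquarks of Faddeev calculations likewise fall outside the pointlike criterion. What the bounds establish is that a model with a pointlike diquark needs some such ingredient, because no choice of three-quark wave function will repair it. The measurement that would most sharpen the test is that of the neutron magnetic form factor below $Q^2\simeq1$~GeV$^2$.

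\begin{thebibliography}{99}

\bibitem{reviews} M.~Anselmino \emph{et al.}, Rev.\ Mod.\ Phys.\ {\bf 65}, 1199 (1993); M.~Yu.~Barabanov \emph{et al.}, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 116}, 103835 (2021).

\bibitem{CCKL} C.~E.~Carlson, C.~D.~Carone, H.~J.~Kwee and R.~F.~Lebed, arXiv:hep-ph/0512207.

\bibitem{Cates} G.~D.~Cates, C.~W.~de~Jager, S.~Riordan and B.~Wojtsekhowski, Phys.\ Rev.\ Lett.\ {\bf 106}, 252003 (2011).

\bibitem{CM} I.~C.~Clo\"et and G.~A.~Miller, arXiv:1204.4422.

\bibitem{Bloch} J.~C.~R.~Bloch \emph{et al.}, arXiv:nucl-th/9907120.

\bibitem{Cheng} P.~Cheng, Z.-Q.~Yao, D.~Binosi, Y.~Lu and C.~D.~Roberts, arXiv:2507.13484.

\bibitem{Segovia} J.~Segovia, C.~D.~Roberts and S.~M.~Schmidt, arXiv:1506.05112.

\bibitem{Xu} Z.-N.~Xu, Z.-Q.~Yao and P.~Cheng, arXiv:2611.25009.

\bibitem{Francis} A.~Francis, P.~de~Forcrand, R.~Lewis and K.~Maltman, arXiv:2106.09080.

\bibitem{Burkardt} D.~E.~Soper, Phys.\ Rev.\ D {\bf 15}, 1141 (1977); M.~Burkardt, Phys.\ Rev.\ D {\bf 62}, 071503 (2000); Int.\ J.\ Mod.\ Phys.\ A {\bf 18}, 173 (2003).

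\bibitem{densities} G.~A.~Miller, Phys.\ Rev.\ Lett.\ {\bf 99}, 112001 (2007); C.~E.~Carlson and M.~Vanderhaeghen, Phys.\ Rev.\ Lett.\ {\bf 100}, 032004 (2008).

\bibitem{positivity} P.~V.~Pobylitsa, arXiv:hep-ph/0204337; M.~Burkardt, arXiv:hep-ph/0309116; M.~Diehl and Ph.~H\"agler, arXiv:hep-ph/0504175.

\bibitem{BS} M.~Burkardt and G.~Schnell, arXiv:hep-ph/0510249.

\bibitem{NC} O.~Nachtmann, Nucl.\ Phys.\ B {\bf 38}, 397 (1972); F.~E.~Close, Phys.\ Lett.\ B {\bf 43}, 422 (1973).

\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{KS} S.~Karlin and W.~J.~Studden, \emph{Tchebycheff Systems} (Interscience, New York, 1966).

\bibitem{DK} M.~Diehl and P.~Kroll, Eur.\ Phys.\ J.\ C {\bf 73}, 2397 (2013), arXiv:1302.4604.

\bibitem{ABGG} W.~M.~Alberico, S.~M.~Bilenky, C.~Giunti and K.~M.~Graczyk, Phys.\ Rev.\ C {\bf 79}, 065204 (2009).

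\bibitem{Kelly} J.~J.~Kelly, Phys.\ Rev.\ C {\bf 70}, 068202 (2004).

\end{thebibliography}

\end{document}
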